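# A short proof that affine Weyl groups have finitely many left cells, uniformly in the parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilhot proved, with computer assistance, that the affine Weyl group of type $\tilde G_2$ has finitely many left cells for each positive weight function, and that only finitely many partitions into left cells occur. We give a short elementary proof with no computer calculation and no case distinction on the parameters. It applies unchanged to every affine Weyl group.

## 1. Introduction

**Theorem 1.** *Let $W$ be an affine Weyl group. There are a finite set $F\subset W$ and a map $\pi:W\to F$ such that $w$ and $\pi(w)$ lie in the same left cell, for every $w\in W$ and every positive weight function. Consequently:*

1. *only finitely many partitions of $W$ into left cells occur as the weight function varies;*
2. *for each weight function the number of left cells is finite.*

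### Previous results

For equal parameters, (2) is due to Lusztig [L3], whose proof uses positivity properties coming from geometry. For unequal parameters, (2) follows from his conjectures P1–P15 [L5, Theorem 18.2]. These are known only in special cases; see [DP, §2.3] for a recent list.

For type $\tilde G_2$, statements (1) and (2) are the main theorem of Guilhot [G1, Theorem 1.1]. His proof has three ingredients:

- a stability theorem for Kazhdan–Lusztig polynomials under translations [G1, Theorem 1.2];
- machine computations of such polynomials on many Bruhat intervals, repeated over a subdivision of the parameter space;
- the theory of the lowest two-sided cell, due to Bremke and Xi.

He later determined all cells in rank 2, again using a computer [G2]. Starting from those partitions, Guilhot and Parkinson proved P1–P15 in types $\tilde G_2$ and $\tilde C_2$ [GP1, GP2].

### What is new

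We replace the second and third ingredients by one identity. Let $\tau$ be the operation $zu^r\mapsto zu^{r+1}$, where $u$ is a translation and lengths add. The standard basis of the Hecke algebra satisfies a linear recurrence along $\tau$ with *central* coefficients. By stability, the Kazhdan–Lusztig basis satisfies the same recurrence up to shorter terms. This forces $w$ and $\tau w$ into the same left cell once $r$ exceeds an explicit bound, which is independent of the parameters (Theorem 8).

To my knowledge, this is the first computer-free proof of Guilhot's theorem, and the first proof of (1) and (2) for all parameters in types $\tilde B_n,\tilde C_n$ ($n\ge3$) and $\tilde F_4$.

Both inputs to the argument are proved here in full. Sections 3 and 4 condense the ideas of [G1, §§4–5], and recover the stability theorem with a better bound (Corollary 5). The central elements in Section 5 are Bernstein's [L4, §3]; they have long been used to study the lowest two-sided cell [X]. We assume only basic Coxeter theory [H] and the construction of the Kazhdan–Lusztig basis.

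## 2. Notation

### The group

Let $\Phi$ be a reduced crystallographic root system, regarded as a set of linear forms on a Euclidean space. Let $\Phi^+$ be a positive system, $W_0$ the Weyl group and $\Lambda$ the coroot lattice. The affine Weyl group is $W=\Lambda\rtimes W_0$. Its set $S$ of Coxeter generators consists of the reflections in the walls of the alcove $\{0<\alpha<1\text{ for all }\alpha\in\Phi^+\}$. We write $\ell$ for length, $\le$ for the Bruhat order, and $t_\lambda$ for the translation by $\lambda\in\Lambda$. Every element of $W$ lies in $W_0t_\lambda W_0$ for some dominant $\lambda$.

A dotted product, such as $x.y$ or $x.y.z$, denotes the product together with the assertion that the lengths of the factors add.

Fix a point $o$ of the alcove. Then $\ell(w)$ counts the hyperplanes $\alpha=k$ ($\alpha\in\Phi^+$, $k\in\mathbb Z$) separating $o$ from $w^{-1}o$. Putting $k_\alpha(w)=-\lfloor\alpha(w^{-1}o)\rfloor$, we get
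$$
\ell(w)=\sum_{\alpha\in\Phi^+}|k_\alpha(w)|,\qquad k_\alpha(wt_\lambda)=k_\alpha(w)+\alpha(\lambda).\tag{2.1}
$$
In particular $\ell(t_\lambda)=\sum_{\alpha\in\Phi^+}|\alpha(\lambda)|$. So conjugate translations have equal length, $\ell(t_\lambda^k)=k\ell(t_\lambda)$ for $k\ge0$, and lengths of dominant translations add.

### The Hecke algebra

See [L1] and [L5, Chapters 3–6, 8] for the following. Let $\Gamma$ be a totally ordered abelian group, written multiplicatively. Choose parameters $v_s>1$ in $\Gamma$ for $s\in S$, equal on conjugate generators. A positive weight function $L$ is the case $\Gamma=v^{\mathbb Z}$, $v_s=v^{L(s)}$. Put $A=\mathbb Z[\Gamma]$ and $\xi_s=v_s-v_s^{-1}$, and let $A_-$ be the $\mathbb Z$-span of $\{\gamma\in\Gamma:\gamma<1\}$.

The Hecke algebra $\mathcal H$ has $A$-basis $(T_w)$, with $T_{x.y}=T_xT_y$ and $T_s^{-1}=T_s-\xi_s$. Thus $T_{sw}=T_s^{\pm1}T_w$ and $T_{ws}=T_wT_s^{\pm1}$, and
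$$
T_yT_s^{-1}=\begin{cases}T_{ys}&\text{if }ys<y,\\ T_{ys}-\xi_sT_y&\text{if }ys>y.\end{cases}\tag{2.2}
$$
The bar involution is the ring automorphism with $\bar\gamma=\gamma^{-1}$ and $\overline{T_s}=T_s^{-1}$. Write $\overline{T_w}=\sum_yR_{y,w}T_y$.

The Kazhdan–Lusztig element $C_w=\sum_yp_{y,w}T_y$ is bar-invariant, and $p_{y,w}\in A_-$ for $y\neq w$. Both $R_{y,w}$ and $p_{y,w}$ vanish unless $y\le w$, and equal $1$ if $y=w$. So for $\ell(y)<\ell(w)$, the element $p_{y,w}\in A_-$ is determined by
$$
p_{y,w}-\overline{p_{y,w}}=\sum_{x:\ \ell(x)>\ell(y)}R_{y,x}\,\overline{p_{x,w}}.\tag{2.3}
$$

We set $M^s_{y,w}=0$ unless $sy<y<w<sw$. Whenever $sy<y$, $w<sw$ and $\ell(y)<\ell(w)$, the polynomial $M^s_{y,w}$ is the unique bar-invariant element of $A$ with
$$
M^s_{y,w}+\sum_{x:\ \ell(x)>\ell(y)}p_{y,x}M^s_{x,w}-v_sp_{y,w}\in A_-.\tag{2.4}
$$
The $M^s_{y,w}$ are needed only to recover [G1, Theorem 1.2] in full, not for Theorem 1.

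The left preorder $\preceq$ is generated by the relations $y\preceq w$ whenever $C_y$ occurs in $hC_w$ for some $h\in\mathcal H$. The classes of the associated equivalence relation $\sim$ are the left cells. If $sw>w$, then $C_{sw}$ occurs in $C_sC_w$. Hence $x.w\preceq w$.

Let $\mathcal H_{<j}$ be the span of the $T_y$ with $\ell(y)<j$. It is also the span of the $C_y$ with $\ell(y)<j$.

## 3. The shift

Fix a conjugacy class $U$ of nontrivial translations in $W$. Let $n=|U|$, and let $m$ be the common length of its elements.

**Lemma 2.** *Let $u,u'\in U$ and $z,z'\in W$.*

*(a) If $z.u$, then $z.u^k$ for all $k\ge0$.*

*(b) If $z.u=z'.u'$, then $u=u'$.*

*Proof.* Write $u=t_\lambda$ and $u'=t_\mu$. By (2.1), $z.u$ holds if and only if $k_\alpha(z)\alpha(\lambda)\ge0$ for all $\alpha\in\Phi^+$. This gives (a).

For (b), let $w=z.u=z'.u'$. Then $k_\alpha(w)$ has the strict sign of $\alpha(\lambda)$ whenever $\alpha(\lambda)\ne0$, and likewise for $\mu$. So no root takes strictly opposite signs on $\lambda$ and $\mu$. Any closed Weyl chamber containing $\lambda+\mu$ therefore contains both $\lambda$ and $\mu$. Being $W_0$-conjugate, they are equal. ∎

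Define the *depth* $d(w)$ to be the largest $r\ge0$ such that $w=z.u^r$ for some $z\in W$ and $u\in U$. If $d(w)\ge1$, then $u$ is unique. Call it $u_w$, and define the *shift*
$$\tau w=w.u_w.$$
By Lemma 2,
$$u_{\tau w}=u_w,\qquad \ell(\tau w)=\ell(w)+m,\qquad d(\tau w)=d(w)+1,$$
and $\tau^j$ is a bijection from $\{d\ge1\}$ onto $\{d\ge j+1\}$.

Since conjugate translations have equal length, they can be moved through a dotted product:
$$
w=x.u^r.y\quad\Longrightarrow\quad w=(xy).(y^{-1}uy)^r.\tag{3.1}
$$
For the same reason $\tau w=(wu_ww^{-1}).w$, so
$$
\tau w\preceq w.\tag{3.2}
$$

**Lemma 3.** *(a) If $y\le w$, then $d(w)-d(y)\le\ell(w)-\ell(y)$.*

*(b) Multiplication by $s\in S$ on either side changes the depth by at most $1$. If $d(w)\ge2$, then $\tau(sw)=s(\tau w)$ and $\tau(ws)=(\tau w)s$, and $w$ and $\tau w$ have the same left and right descents.*

*Proof.* (a) By the chain property of the Bruhat order we may assume $\ell(y)=\ell(w)-1$. Write $w=z.u^r$ with $r=d(w)$. A reduced word for $y$ arises by deleting one letter from the corresponding reduced word for $w$. If the letter lies in $z$, then $d(y)\ge r$. Otherwise, by (3.1),
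$$y=z.u^a.x.u^b=(zx).(u')^a.u^b,\qquad a+b=r-1,\quad u'=x^{-1}ux.$$
If $a,b>0$, then $(u')^a.u^b=u^b.(u')^a$, so $u'=u$ by Lemma 2(b). In every case $d(y)\ge r-1$.

(b) Consider the pair $w,ws$, named so that $w<ws$. Write $w=z.u^r$ with $r=d(w)$. By (3.1), $ws=(zs).(sus)^r$. Together with (a), this gives $r\le d(ws)\le r+1$. If $r\ge1$, it also gives $\tau(ws)=ws\cdot sus=(\tau w)s$. The left-hand version follows in the same way from $sw=(sz).u^r$ when $w<sw$. Descents are preserved because $\tau$ adds $m$ to every length. ∎

## 4. Stability

Call a pair $(y,w)$ *close* if both elements have positive depth and
$$\ell(w)-\ell(y)<d(w)-m.$$
If $(y,w)$ is close, so is $(\tau y,\tau w)$.

**Proposition 4.** *If $(y,w)$ is close, then*
$$R_{\tau y,\tau w}=R_{y,w},\qquad p_{\tau y,\tau w}=p_{y,w},\qquad M^s_{\tau y,\tau w}=M^s_{y,w}\quad(s\in S).$$

*Proof.* We use induction on $N=\ell(w)-\ell(y)$. The case $N\le0$ holds because $\tau$ is injective. If $d(y)\le m$, then Lemma 3(a) excludes both $y\le w$ and $\tau y\le\tau w$, so everything vanishes. Assume therefore that $N\ge1$ and $d(y)>m$. Put $u=u_w$.

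*The polynomials $R$.* Let $\langle\ ,\ \rangle$ be the $A$-bilinear form for which $(T_x)$ is orthonormal. By (2.2), right multiplication by $T_s^{-1}$ is self-adjoint. Hence, whenever $z.u$,
$$
R_{x,zu}=\langle\overline{T_z}\,\overline{T_u},\,T_x\rangle=\langle\overline{T_z},\,T_xT_u^{-1}\rangle.\tag{4.1}
$$
If $u_y=u$, then $T_{\tau y}T_u^{-1}=T_y$, and (4.1) gives $R_{\tau y,\tau w}=R_{y,w}$.

Suppose $u_y\neq u$. Expand $T_yT_u^{-1}=\sum_xc_xT_x$ by applying (2.2) $m$ times. Since $d(y)>m$, Lemma 3(b) shows that every $x$ occurring has positive depth, and that
$$T_{\tau y}T_u^{-1}=\sum_xc_xT_{\tau x}.$$
Every such $x$ also satisfies $\ell(x)>\ell(y)-m$. Otherwise the length would have dropped at all $m$ steps, giving $y=x.u$ and hence $u_y=u$.

Write $w=\tau w'=w'.u$. Then $\ell(w')-\ell(x)\le N-1$ and $d(w')=d(w)-1$, so each pair $(x,w')$ is close. By (4.1) and induction,
$$R_{\tau y,\tau w}=\sum_xc_xR_{\tau x,\tau w'}=\sum_xc_xR_{x,w'}=R_{y,w}.$$

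*The polynomials $p$ and $M^s$.* By Lemma 3(a), the sums in (2.3) and (2.4) may be restricted to
$$I=\{x:\ \ell(y)<\ell(x)\le\ell(w),\ \ d(w)-d(x)\le\ell(w)-\ell(x)\}.$$
All elements of $I$ have depth greater than $m$, and the corresponding set for $(\tau y,\tau w)$ is $\tau I$. For $x\in I$, both $(y,x)$ and $(x,w)$ are close, with length differences at most $N$ and at most $N-1$ respectively.

By induction and the result for $R$, the right side of (2.3) is therefore the same for $(y,w)$ as for $(\tau y,\tau w)$. This proves the claim for $p$. Since $\tau$ preserves the descents of $y$ and $w$, the claim for $M^s$ now follows in the same way from (2.4). ∎

**Corollary 5.** *Let $u,u'\in U$, and suppose $z.u$ and $z'.u'$. Put $N=\ell(z')-\ell(z)$, $y_r=zu^r$ and $w_r=z'(u')^r$. Then $p_{y_r,w_r}$, $M^s_{y_r,w_r}$ and the truth of $y_r\le w_r$ are independent of $r$ in the range $r>N+m$ if $N\ge1$, and in the range $r\ge1$ if $N\le0$.*

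*Proof.* We have $\tau y_r=y_{r+1}$, $\tau w_r=w_{r+1}$ and $d(w_r)\ge r$. Apply Proposition 4 if $N\ge1$, and the injectivity of $\tau$ if $N\le0$. For the Bruhat order, apply the result with equal parameters, where $p_{y,w}\ne0$ exactly when $y\le w$ [KL, Lemma 2.6]. ∎

This contains [G1, Theorem 1.2], whose hypothesis is $r>N(m+1)$.

## 5. A recurrence with central coefficients

Since lengths of dominant translations add, there is a unique homomorphism $\lambda\mapsto\theta_\lambda$ from $\Lambda$ to $\mathcal H^\times$ with $\theta_\lambda=T_{t_\lambda}$ for dominant $\lambda$. For sufficiently dominant $\nu$ we have $\theta_\lambda=T_{t_\lambda t_\nu}T_{t_\nu}^{-1}$.

The rules $T_{sw}=T_s^{\pm1}T_w$ and $T_{ws}=T_wT_s^{\pm1}$ have two consequences. First, $\theta_\lambda$ is a product of $\ell(t_\lambda)$ factors $T_s^{\pm1}$. Second, $\mathcal H$ is generated by the $\theta_\lambda$ and the $T_s$ with $s\in S\cap W_0$.

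Let $u$ be a translation and $s\in S$. Since $\ell(u^2)=2\ell(u)$, at least one of $us>u$ and $su>u$ holds. As $\ell(sus)=\ell(u)$, we get, respectively,
$$
T_uT_s=T_sT_{sus}\qquad\text{or}\qquad T_sT_u=T_{sus}T_s.\tag{5.1}
$$

The next lemma is part of Bernstein's description of the centre. Restricting to $2\Lambda$ allows a quick proof that is uniform in the type.

**Lemma 6.** *If $c:\Lambda\to\mathbb Z$ is $W_0$-invariant and finitely supported, then $\sum_\lambda c(\lambda)\theta_{2\lambda}$ is central in $\mathcal H$.*

*Proof.* Let $s$ be the reflection in a simple root $\alpha$. It suffices to show that $T_s$ commutes with $\theta_\eta$ whenever $\alpha(\eta)=0$, and with every element
$$\theta_{2\lambda}+\theta_{2s\lambda}=\theta_{\lambda+s\lambda}\bigl(\theta_{\alpha^\vee}^{\,k}+\theta_{\alpha^\vee}^{-k}\bigr),\qquad k=\alpha(\lambda).$$
The first assertion follows from (5.1), because $\eta$ is a difference of dominant elements of $\Lambda\cap\ker\alpha$. For the second, it is then enough to treat $\theta_{\alpha^\vee}+\theta_{\alpha^\vee}^{-1}$, since the bracket is a polynomial in this element.

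Choose a dominant $\eta\in\Lambda\cap\ker\alpha$ such that $\mu=\eta+\alpha^\vee$ is dominant. The sum of the positive roots takes the value $2$ on $\alpha^\vee$, so $\ell(t_\mu)=\ell(t_\eta)+2$. The wall $\alpha=0$ separates $o$ from $t_\mu^{-1}o$, so $t_\mu=g.s$ with $\ell(g)=\ell(t_\eta)+1$.

Now $g$ is the product of $t_\eta$ and the reflection $t_{\alpha^\vee}s$. By the strong exchange condition, $g=x.s'.y$ and $t_\eta=x.y$ for some $x,y\in W$ and $s'\in S$. Hence
$$\theta_{\alpha^\vee}=\theta_\eta^{-1}\theta_\mu=ET_s,\qquad\text{where } E=T_y^{-1}T_{s'}T_y\ \text{ and }\ E^{-1}=E-\xi_{s'}.$$
Thus
$$\theta_{\alpha^\vee}+\theta_{\alpha^\vee}^{-1}=(ET_s+T_s^{-1}E)-\xi_{s'}T_s^{-1}.$$
The bracket also equals $ET_s^{-1}+T_sE$. Multiplying it by $T_s$ on either side therefore gives $T_sET_s+E$. ∎

**Proposition 7.** *There are $Z_0=1,Z_1,\dots,Z_n\in\mathcal H$ such that $Z_k\mathcal H_{<j}\subset\mathcal H_{<j+2km}$ for all $j$ and $k$, and*
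$$
\sum_{k=0}^nZ_kT_{\tau^{2k}y}=0\qquad\text{whenever }d(y)\ge1.\tag{5.2}
$$

*Proof.* With $X$ an indeterminate, define the $Z_k$ by
$$\sum_{k=0}^nZ_kX^k=\prod_{t_\lambda\in U}(1-\theta_{-2\lambda}X).$$
They are central by Lemma 6. Each $Z_k$ is a signed sum of products of $2km$ factors $T_s^{\pm1}$, which gives the inclusion.

If $u=t_\lambda$ is the dominant member of $U$, substituting $X=\theta_{2\lambda}=T_u^2$ gives $\sum_kZ_kT_u^{2k}=0$. By (5.1), the $T_u$ with $u\in U$ are all conjugate in $\mathcal H^\times$. Since the $Z_k$ are central, the identity holds for every $u\in U$. Take $u=u_y$, multiply on the left by $T_y$, and use centrality and $T_yT_u^{2k}=T_{\tau^{2k}y}$. ∎

## 6. Left cells

**Theorem 8.** *If $d(w)>(4n+1)m$, then $w\sim\tau w$ for every choice of parameters.*

*Proof.* Put $N=4nm$ and
$$Y=\{y:\ d(y)\ge1,\ \ell(y)\ge\ell(w)-N\}.$$
The pair $(y,w)$ is close for every $y\in Y$.

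Let $j\ge0$. If $x\le\tau^jw$ and $\ell(x)\ge\ell(\tau^jw)-N$, then Lemma 3(a) gives $d(x)\ge d(w)+j-N>j$, so $x\in\tau^jY$. Proposition 4 therefore yields
$$C_{\tau^jw}\equiv\sum_{y\in Y}p_{y,w}\,T_{\tau^jy}\pmod{\mathcal H_{<\ell(w)+jm-N}}.$$
Take $j=2k$, multiply on the left by $Z_k$, and sum over $0\le k\le n$. The right sides add up to zero by (5.2). The $k$-th error term lies in $\mathcal H_{<\ell(w)+4km-N}\subset\mathcal H_{<\ell(w)}$. Hence
$$C_w+\sum_{k=1}^nZ_kC_{\tau^{2k}w}\in\mathcal H_{<\ell(w)}.$$
The coefficient of $C_w$ in this element is zero, so $C_w$ occurs in $Z_kC_{\tau^{2k}w}$ for some $k\ge1$. Together with (3.2), this gives
$$w\preceq\tau^{2k}w\preceq\tau w\preceq w.\qquad∎$$

**Proof of Theorem 1.** Choose nonzero generators $\lambda_1,\dots,\lambda_q$ of the monoid of dominant elements of $\Lambda$, which is finitely generated by Gordan's lemma. Let $d_i,\tau_i,m_i,n_i$ be the data attached to the conjugacy class of $t_{\lambda_i}$. Put
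$$F=\{w\in W:\ d_i(w)\le(4n_i+1)m_i+1\text{ for all }i\}.$$

*The set $F$ is finite.* Let $w\in W_0t_\lambda W_0$, where $\lambda=\sum_ia_i\lambda_i$ with integers $a_i\ge0$. Lengths of dominant translations add, so $d_i(t_\lambda)\ge a_i$. Elements of $W_0$ have length at most $|\Phi^+|$, so Lemma 3(b) gives $d_i(w)\ge a_i-2|\Phi^+|$. Thus all the $a_i$ are bounded for $w\in F$.

*Every element reduces to $F$.* If $w\notin F$, take the least $i$ for which the defining inequality fails. Then $w=\tau_iw'$ with $d_i(w')>(4n_i+1)m_i$. The element $w'$ is shorter than $w$, and $w'\sim w$ for all parameters by Theorem 8. Repeating this step, we reach an element $\pi(w)\in F$. Neither $F$ nor $\pi$ depends on the parameters.

Every left cell is therefore a union of fibres of $\pi$. So there are at most $|F|$ left cells, and the partition of $W$ into left cells is determined by the partition it induces on the finite set $F$. This proves (1) and (2). ∎

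In type $\tilde G_2$ one takes the two fundamental coweights, for which $n_1=n_2=6$ and $\{m_1,m_2\}=\{6,10\}$. In every type, the proof applies to parameters in any totally ordered abelian group $\Gamma$. Statements (1) and (2) also hold for right cells, by inversion, and for two-sided cells, which are unions of left cells.
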